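# Two positive normalized solutions of the Sobolev critical Schrödinger equation, up to a sharp mass threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $-\Delta u+Vu=\lambda u+u^{(N+2)/(N-2)}$ has two positive solutions with prescribed $L^2$-norm $\rho$: a local minimizer and a mountain pass solution. This holds in every dimension $N\ge3$, on every domain, and for every $\rho$ below the largest $L^2$-norm $\rho_*$ of an action ground state. Up to an additive constant, we assume only that $V\in L^1_{\rm loc}$, $V^-\in L^{N/2}$, and that $-\Delta+V$ has negative spectrum. For the Coulomb potential and other inverse powers there is no positive solution with $\rho>\rho_*$, so the range cannot be enlarged.

## 1. Introduction

Let $N\ge3$ and $2^*=\frac{2N}{N-2}$, and let $\Omega\subseteq\mathbb R^N$ be nonempty, open and connected. We look for pairs $(u,\lambda)$ with $u\in H^1_0(\Omega)$ such that
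$$-\Delta u+Vu=\lambda u+u^{2^*-1},\qquad u>0\ \text{a.e. in }\Omega, \tag{1}$$
and $\|u\|_2=\rho$. We work in the real Hilbert space
$$H=\Big\{u\in H^1_0(\Omega):\int V^+u^2<\infty\Big\},\qquad \|u\|^2=\int|\nabla u|^2+(1+V^+)u^2 .$$
Solutions are weak solutions in $H$, and functions are extended by zero outside $\Omega$. Let $S$ be the Sobolev constant, and put
$$Q(u)=\int|\nabla u|^2+Vu^2,\qquad T(u)=\int|u|^{2^*},\qquad E=\frac12Q-\frac1{2^*}T,$$
$$\mathcal M_\rho=\{u\in H:\|u\|_2=\rho\},\qquad \lambda_1=\inf_{\mathcal M_1}Q .$$

### Known results

Write $L^\infty_0$ for the bounded functions that vanish at infinity. Verzini and Yu [VY] considered $\Omega=\mathbb R^N$ and
$$V=V_1+V_2\in L^{N/2}+L_0^\infty,\qquad |x|V\in L^N+L^\infty_0,\qquad \lambda_1<0. \tag{2}$$
For small $\rho$ they found a local minimizer of $E$ on $\mathcal M_\rho$. They found a mountain pass solution if, in addition, $3\le N\le5$ and $V$ is bounded, or sufficiently integrable, on some ball. They left $N\ge6$ open.

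Sun, Yao and Zhang [SYZ] kept (2) and obtained the local minimizer under the weaker smallness condition
$$\|V_1^-\|_{N/2}<S,\qquad \rho^2\|V_2^-\|_\infty<\tfrac2N\big(S-\|V_1^-\|_{N/2}\big)^{N/2}. \tag{3}$$
For $N\ge6$ they obtained a mountain pass solution under (2), (3), further smallness conditions involving $|x|V$, $V^+$ and $\rho$, and the condition $\inf_BV_1^->\|V_2^-\|_\infty$ on a ball $B$.

Two solutions for small $\rho$ are also known in two related settings.

* Yu [Y] treated locally Lipschitz trapping potentials $V\ge0$ with $-2V\le x\cdot\nabla V\le CV$, assuming $V(0)=0$ if $N\ge6$. That paper asks what happens without the lower bound on $x\cdot \nabla V$.
* For $V=0$ on bounded domains, the local minimizer is due to Noris, Tavares and Verzini [NTV]. The second solution is due to Pierotti, Verzini and Yu [PVY] and Song and Zou [SZ] on star-shaped domains, and to Chang, Liu and Yan [CLY] on general smooth domains.

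### New results

Our only hypothesis is the following.

**(H)** $V\in L^1_{\rm loc}(\Omega)$, and there is $\Sigma\in\mathbb R$ such that $(V-\Sigma)^-\in L^{N/2}(\Omega)$ and $\lambda_1<\Sigma$.

It holds for every $V\in L^{N/2}+L_0^\infty$ with $\lambda_1<0$: take $\Sigma=\lambda_1/2$. It also holds for every $V\in L^1_{\rm loc}$ with $V^-\in L^{N/2}$, provided that $|\Omega|<\infty$ or that $V\to+\infty$ at infinity.

An *action ground state* is a solution $u$ of (1) which, for its own $\lambda$, attains
$$S_\lambda=\inf_{v\in H\setminus\{0\}}\frac{Q(v)-\lambda\|v\|_2^2}{\|v\|_{2^*}^2}.$$
Let $\mathcal G$ be the set of action ground states, and set
$$\rho_*=\sup_{u\in\mathcal G}\|u\|_2 .$$

**Theorem 1.** *Let $N\ge3$ and assume* (H). *Then $0<\rho_*<\infty$, and the supremum is attained. For every $\rho\in(0,\rho_*)$, equation* (1) *has two distinct solutions $u_0,u_1\in\mathcal M_\rho$, with multipliers less than $\lambda_1$, and the following hold.*

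**(a)** *$u_0$ is an action ground state and a local minimizer of $E$ on $\mathcal M_\rho$, and $m:=E(u_0)<\frac12\lambda_1\rho^2$.*

**(b)** *$u_1$ is not a local minimizer. Its energy is the mountain pass level*
$$c=\inf_{\gamma\in\Gamma}\max_{[0,1]}E\circ\gamma,\qquad \Gamma=\{\gamma\in C([0,1],\mathcal M_\rho):\gamma(0)=u_0,\ E(\gamma(1))<m\},$$
*and $m<c<m+\frac1NS^{N/2}$.*

**(c)** *Suppose that $V\ge-F-K$, where $K\in\mathbb R$ and $b_1:=S-\|F\|_{N/2}>0$. Then $K+\lambda_1>0$ and*
$$\rho_*^2\ \ge\ \frac2N\,\frac{b_1^{N/2}}{K+\lambda_1}. \tag{4}$$
*If $\rho^2$ is less than the right side, then $u_0$ can be chosen so that $c\ge\frac1Nb_1^{N/2}-\frac12K\rho^2$.*

**Theorem 2.** *Let $\Omega=\mathbb R^N$, $N\ge3$, and $V=-Z|x|^{-\alpha}$ with $Z>0$ and $1\le\alpha<2$. Then* (1) *has at least two solutions in $\mathcal M_\rho$ if $\rho<\rho_*$, at least one if $\rho=\rho_*$, and none if $\rho>\rho_*$.*

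To compare with [VY, SYZ], take $F=V_1^-$ and $K=\|V_2^-\|_\infty$ in (c). Since $\lambda_1<0$, the range (4) is strictly larger than (3), and throughout (3) we obtain $E(u_0)<0<E(u_1)$. The gains are these.

1. There is no restriction on the dimension, no condition on $|x|V$, and no local bound on $V$. The positive part $V^+$ need only be locally integrable. Long-range potentials such as $-Z/|x|$, which violates (2), are allowed.
2. Smallness of the mass is replaced by $\rho<\rho_*$. This range is optimal even within the class (2), which contains the potentials of Theorem 2 with $\alpha>1$.
3. The same theorem gives the second solution in the setting of [Y] without any condition on $\nabla V$ or $V(0)$. For $V=0$ it applies to every bounded domain, smooth or not, and gives $\rho_*^2\ge2S^{N/2}/(N\lambda_1)$.

We do not claim nonexistence above $\rho_*$ for every $V$. Nor do we claim that $u_0$ has least energy among all solutions of its mass. That property is derived in [VY, SYZ] from the assumptions on $|x|V$, and our proof does not need it.

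### Method

The mass and the potential energy are linear in the density $u^2$, so the second variation of $E$ in the density does not involve $V$. Hersch's balancing lemma shows that this second variation has a negative, mass-preserving direction at *every* $u$ with $T(u)>S^{N/2}$, whether or not $u$ is critical. We deduce that the component of $\{E<c\}$ containing $u_0$ is bounded, and that sequences in it cannot lose a whole bubble. We then find $u_1$ on its boundary. No Pohozaev identity, monotonicity trick or blow-up analysis enters Theorem 1.

Several ingredients have known sources. Lemma 5 extends a theorem of Druet [D] and follows his use of the second variation. The construction of $u_0$ adapts the Darboux-type argument of De Coster, Dovetta, Galant and Serra [DDGS]. We replace the $L^2$-sphere by a ball, as Bieganowski and Mederski do [BM]. We locate a Palais–Smale sequence on a separating set, as Ghoussoub and Preiss do [GP].

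## 2. Preliminaries

Adding a constant to $V$ shifts the multipliers and changes $E$ by a constant on $\mathcal M_\rho$. Theorem 1 is invariant under this change. We therefore assume from now on that
$$V\in L^1_{\rm loc}(\Omega),\qquad V^-\in L^{N/2}(\Omega),\qquad\lambda_1<0. \tag{5}$$
Put $q=\frac N{N-2}$ and $Q_+(u)=\int|\nabla u|^2+V^+u^2$. Both $E$ and $E'$ are bounded and Lipschitz on bounded subsets of $H$. We use four standard facts.

**(P1)** For each $\eta>0$ there is $C_\eta$ with $\int V^-u^2\le\eta\|\nabla u\|_2^2+C_\eta\|u\|_2^2$. Hence a set on which $Q$ and $\|\cdot\|_2$ are bounded above is bounded in $H$. The same holds with $Q-s\|\cdot\|_{2^*}^2$ in place of $Q$, for any fixed $s<S$.

**(P2)** Let $w_n\rightharpoonup0$ in $H$. Then $w_n\to0$ in $L^2_{\rm loc}(\mathbb R^N)$ and $w_n^2\rightharpoonup0$ in $L^q$, so $Q(w_n)=Q_+(w_n)+o(1)$. For $u\in H$ and each $G\in\{Q,T,E,\|\cdot\|_2^2\}$,
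$$G(u+w_n)=G(u)+G(w_n)+o(1).$$
For $T$ this is the Brezis–Lieb lemma [LL, Theorem 1.9].

**(P3)** The map $(u,v)\mapsto u\oplus v:=\sqrt{u^2+v^2}$ is continuous from $H\times H$ to $H$. It satisfies
$$\|u\oplus v\|_2^2=\|u\|_2^2+\|v\|_2^2,\qquad E(u\oplus v)\le E(u)+E(v).$$

Indeed, $\nabla(u\oplus v)$ equals $(u\nabla u+v\nabla v)/(u\oplus v)$ where $u\oplus v>0$. Elsewhere it vanishes a.e., as do $\nabla u$ and $\nabla v$. Thus $|\nabla(u\oplus v)|^2\le|\nabla u|^2+|\nabla v|^2$ (see [LL, Theorem 7.8]), and continuity follows by dominated convergence along subsequences. Also $T(u\oplus v)\ge T(u)+T(v)$, since $q>1$.

**(P4)** If $0\le u\in H$, $u\ne0$, and $-\Delta u+Vu\ge\lambda u$ weakly, then $u>0$ a.e.

We recall the argument of [BP]. Test with $\zeta^2/(u+\varepsilon)$, where $\zeta\in C_c^\infty(\Omega)$. For $h_\varepsilon=\log(1+u/\varepsilon)$ this gives
$$\tfrac12\int\zeta^2|\nabla h_\varepsilon|^2\le\int2|\nabla\zeta|^2+(V^++|\lambda|)\zeta^2 .$$
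Suppose that $u$ vanishes on a subset of positive measure of a ball $B\Subset\Omega$. Poincaré's inequality then bounds $h_\varepsilon$ in $L^2(B)$ as $\varepsilon\to0$, so $u=0$ a.e. in $B$. Since $\Omega$ is connected, $u=0$, a contradiction.

## 3. Concavity in the density

Let $\sigma(y)=(2y,1-|y|^2)/(1+|y|^2)$ be the inverse stereographic projection from $\mathbb R^N$ to $\mathbb S^N$. We use the following classical result.

**Lemma 3** (Hersch [H]; Li and Yau [LY]). *If $0\le f\in L^1(\mathbb R^N)$ and $f\neq0$, there are $a\in\mathbb R^N$ and $r>0$ such that $\Phi(x)=\sigma((x-a)/r)$ satisfies $\int f\,\Phi=0$.*

Write $\Phi=(\phi_0,\dots,\phi_N)$. Then
$$\sum_i\phi_i^2=1,\qquad |\nabla\Phi|^2=\frac{4Nr^2}{(r^2+|x-a|^2)^2},\qquad \big\||\nabla\Phi|^2\big\|_{N/2}=N|\mathbb S^N|^{2/N}.$$
Since $S=\frac{N(N-2)}4|\mathbb S^N|^{2/N}$, Hölder's inequality gives
$$\frac14\int u^2|\nabla\Phi|^2\le\frac S{N-2}\|u\|_{2^*}^2. \tag{6}$$
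Equality forces $|u|$ to be a multiple of $(r^2+|x-a|^2)^{-(N-2)/2}$ a.e. in $\mathbb R^N$.

For $\phi=\pm\phi_i$, $|\tau|<1$ and $u\in H$, put $u_\tau=u\sqrt{1+\tau\phi}$. Then
$$|\nabla u_\tau|^2=(1+\tau\phi)|\nabla u|^2+\tau u\nabla u\cdot\nabla\phi+\frac{\tau^2u^2|\nabla\phi|^2}{4(1+\tau\phi)}. \tag{7}$$
The term $\int Vu_\tau^2$ is affine in $\tau$, and $T(u_\tau)=\int|u|^{2^*}(1+\tau\phi)^q$. Therefore
$$\frac{d^2}{d\tau^2}E(u_\tau)=\frac14\int\frac{u^2|\nabla\phi|^2}{(1+\tau\phi)^3}-\frac1{N-2}\int|u|^{2^*}\phi^2(1+\tau\phi)^{q-2}. \tag{8}$$

**Lemma 4.** *For each $L>S^{N/2}$ there are $\tau_L\in(0,\frac12]$ and $\beta_L>0$ with the following property. For every $u\in H$ with $T(u)\ge L$, one can choose $\phi$ as above so that, for $0\le\tau\le\tau_L$,*
$$\|u_\tau\|_2=\|u\|_2,\qquad \|u_\tau\|\le C_N\|u\|,\qquad E(u_\tau)\le E(u)-\beta_L\tau^2T(u).$$

*Proof.* Apply Lemma 3 to $f=u^2$. For each $\phi=\pm\phi_i$ the mass is then preserved, and the norm bound follows from (6) and (7). Choose $\tau_L\in(0,\frac12]$ so that
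$$d:=(1-\tau_L)-(1-\tau_L)^{-3}SL^{-2/N}>0 .$$
Since $-1<q-2\le1$, for $\phi=\pm\phi_i$ and $0\le\tau\le\tau_L$ the right side of (8) is at most
$$B_i:=\frac1{4(1-\tau_L)^3}\int u^2|\nabla\phi_i|^2-\frac{1-\tau_L}{N-2}\int|u|^{2^*}\phi_i^2 .$$
By (6), $\sum_iB_i\le-d\,T(u)/(N-2)$. So some $i$ has $B_i\le-2\beta_LT(u)$, where $\beta_L=d/(2(N+1)(N-2))$. Choose the sign in $\phi=\pm\phi_i$ so that $\frac d{d\tau}E(u_\tau)\le0$ at $\tau=0$, and integrate twice. ∎

Set
$$D_{\lambda,s}(v)=Q(v)-\lambda\|v\|_2^2-s\|v\|_{2^*}^2 .$$

**Lemma 5.** *Let $\lambda<0$ and $s>0$. If $D_{\lambda,s}\ge0$ on $H$ and $D_{\lambda,s}(v)=0$ for some $v\ne0$, then $s<S$.*

*Proof.* We may assume $v\ge0$ and $\|v\|_{2^*}=1$. Apply Lemma 3 to $f=v^{2^*}$. For $v_\tau=v\sqrt{1+\tau\phi_i}$ we get
$$\|v_\tau\|_{2^*}^2=1+\frac{\tau^2}{N-2}\int v^{2^*}\phi_i^2+O(\tau^3).$$
The function $\tau\mapsto D_{\lambda,s}(v_\tau)$ is minimal at $0$. Hence (7) gives
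$$\frac s{N-2}\int v^{2^*}\phi_i^2\le\frac14\int v^2|\nabla\phi_i|^2 .$$
Summing over $i$ and using (6), we obtain $s\le S$.

If $s=S$, equality holds in (6). Then $\Omega$ has full measure, and $v$ is an Aubin–Talenti function, so $-\Delta v=Sv^{2^*-1}$. Comparing with the equation $D_{\lambda,S}'(v)=0$ gives $V=\lambda<0$ a.e. This contradicts $V^-\in L^{N/2}$. ∎

## 4. Action ground states

**Lemma 6.** *Let $\lambda<0$, $0\le s\le S$, and $D_{\lambda,s}\ge0$ on $H$. Let $v_n\in\mathcal M_1$ be bounded in $H$, with $D_{\lambda,s}(v_n)\to0$. Then a subsequence converges weakly to some $v\in\mathcal M_1$ with $D_{\lambda,s}(v)=0$. If $s<S$, the convergence is strong.*

*Proof.* Pass to a subsequence with $v_n\rightharpoonup v$, and let $w_n=v_n-v$. By (P2), $\|v_n\|_{2^*}^2\le\|v\|_{2^*}^2+\|w_n\|_{2^*}^2+o(1)$. Hence
$$o(1)\ge D_{\lambda,s}(v)+\Big(1-\frac sS\Big)\|\nabla w_n\|_2^2+\int(V^++|\lambda|)w_n^2 .$$
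All three terms on the right are nonnegative, and the claims follow. ∎

For $0\le s<S$ define
$$\Lambda(s)=\inf_{v\in\mathcal M_1}\big(Q(v)-s\|v\|_{2^*}^2\big).$$
This function is finite by (P1). It is concave and nonincreasing, hence continuous on $[0,S)$, and $\Lambda(0)=\lambda_1<0$.

By (P1) and Lemma 6, the infimum is attained by some $v\ge0$. Every such $v$ is positive a.e., by its Euler–Lagrange equation and (P4). It also satisfies
$$\Lambda(s')\le\Lambda(s)-(s'-s)\|v\|_{2^*}^2\qquad(0\le s'<S). \tag{9}$$
Let $\psi$ be a positive minimizer for $s=0$. Testing (1) with $\psi$ gives $(\lambda_1-\lambda)\int u\psi=\int u^{2^*-1}\psi$. Thus
$$\text{every solution of (1) has }\lambda<\lambda_1. \tag{10}$$

For $0<s<S$, let $\mathcal G_s$ be the set of functions $u=s^{(N-2)/4}v/\|v\|_{2^*}$, where $v$ is a positive minimizer for $\Lambda(s)$. Such a $u$ solves (1) with $\lambda=\Lambda(s)$ and attains $S_\lambda=s$. Moreover
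$$T(u)=s^{N/2},\qquad\|u\|_2^2=s^{(N-2)/2}\,\|v\|_{2^*}^{-2}. \tag{11}$$
Conversely, let $u\in\mathcal G$ have multiplier $\lambda$, and put $s=S_\lambda=T(u)^{2/N}$. By (10) and Lemma 5, $s<S$. Since $D_{\lambda,s}\ge0$ and $D_{\lambda,s}(u)=0$, we get $\Lambda(s)=\lambda$ and $u\in\mathcal G_s$. So $\mathcal G=\bigcup_{0<s<S}\mathcal G_s$.

**Lemma 7.** *The quantity $\sup_{u\in\mathcal G_s}\|u\|_2$ tends to $0$ as $s\downarrow0$ and as $s\uparrow S$. Moreover, $\rho_*$ is positive, finite and attained.*

*Proof.* Let $v$ be a minimizer for $\Lambda(s)$, with $s>0$. Then
$$\lambda_1-s\|v\|_{2^*}^2\le\Lambda(s)\le\lambda_1-s\|\psi\|_{2^*}^2,$$
so $\|v\|_{2^*}\ge\|\psi\|_{2^*}$. With (11), this proves the claim for $s\downarrow0$ and shows that $0<\rho_*<\infty$.

Suppose the claim fails for $s\uparrow S$. By (11), there are $s_n\uparrow S$ and minimizers $v_n$ that are bounded in $L^{2^*}$. Then $Q(v_n)$ is bounded above, so $v_n$ is bounded in $H$. Hence $\Lambda(s_n)$ decreases to a finite limit $\lambda<0$. We have $D_{\lambda,S}\ge0$ on $H$ and $D_{\lambda,S}(v_n)\to0$. Lemma 6 produces a nontrivial zero of $D_{\lambda,S}$, which contradicts Lemma 5.

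Finally, let $u_n\in\mathcal G_{s_n}$ with $\|u_n\|_2\to\rho_*$. By the two limits just proved, we may assume $s_n\to s\in(0,S)$. By (P1) and Lemma 6, a subsequence of the corresponding $v_n$ converges strongly to a minimizer for $\Lambda(s)$. By (11), $\rho_*$ is attained. ∎

## 5. A critical point on the boundary of the well

Consider the closed convex set
$$\mathcal C=\{u\in H:u\ge0,\ \|u\|_2\le\rho\}.$$
Let $u_0\in\mathcal C$ and $m=E(u_0)$. Call a continuous path in $\mathcal C$ *admissible* if it runs from $u_0$ to a point where $E<m$. In this section, $c$ denotes the infimum of $\max E\circ\gamma$ over admissible paths $\gamma$. We assume that
$$m\le0,\qquad m<c<m+\tfrac1NS^{N/2}. \tag{12}$$

Let $\mathcal A$ be the path component of $u_0$ in $\{u\in\mathcal C:E(u)<c\}$. By the definition of $c$,
$$m\le E<c\quad\text{on }\mathcal A. \tag{13}$$
Since $\mathcal C$ is convex, $\mathcal A$ is relatively open in $\mathcal C$, and $E=c$ on its relative boundary $\partial\mathcal A$. Every admissible path ends outside $\mathcal A$, so it meets $\partial\mathcal A$.

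**Proposition 8.** *Under* (12), *there are $u_n\in\partial\mathcal A$ and $u\in\mathcal C$ such that $u_n\rightharpoonup u$, $Q_+(u_n-u)\to0$, $E(u)=c$, and*
$$E'(u)(v-u)\ge0\qquad\text{for all }v\in\mathcal C. \tag{14}$$

*Proof.* **Step 1: $\mathcal A$ is bounded.** Let $L=2S^{N/2}$, and let $u\in\mathcal A$ have $T(u)\ge L$. The path of Lemma 4 stays in $\mathcal A$, so (13) gives $\beta_L\tau_L^2T(u)\le c-m$. Thus $T$ is bounded on $\mathcal A$. So is $Q=2E+\frac2{2^*}T$, and (P1) applies.

**Step 2: bad sequences do not exist.** Given a sequence $(u_n)$ in $\overline{\mathcal A}$, we always pass to a subsequence along which $u_n\rightharpoonup u$ and the numerical quantities below converge. Put $w_n=u_n-u$. Define the *level* $e$ and the *defect* $\ell$ by
$$e=\lim E(u_n),\qquad\ell=\lim T(w_n)=\lim T(u_n)-T(u).$$
By (P2) and Sobolev's inequality,
$$e\ge E(u)+\Theta(\ell),\qquad\Theta(\ell):=\frac S2\ell^{2/2^*}-\frac\ell{2^*}. \tag{15}$$
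Since $\Theta(S^{N/2})=\frac1NS^{N/2}$, we can fix $0<\ell_0<S^{N/2}<\ell_1$ such that $\Theta>c-m$ on $[\ell_0,\ell_1]$.

Call a sequence in $\mathcal A$ *bad* if $\ell\ge\ell_0$ and $e<c$. We show that every bad sequence yields another one whose level is lower by a fixed positive amount. Finitely many repetitions then contradict (13).

We need one observation. Define the continuous retraction $P:H\to\mathcal C$ by $Pv=|v|/\max\{1,\|v\|_2/\rho\}$. Let $\gamma_n$ be uniformly bounded paths in $H$ that start at $u_n\in\mathcal A$ and satisfy
$$\limsup_n\max\|\gamma_n\|_2\le\rho,\qquad\limsup_n\max E\circ\gamma_n<c. \tag{16}$$
Then $P\gamma_n=(1+o(1))|\gamma_n|$ uniformly. So for large $n$ the path $P\gamma_n$ stays below level $c$, and therefore lies in $\mathcal A$. Applying $P$ to the endpoints does not change the limits of $E$ and $T$. It also preserves a nonnegative weak limit.

Now let $(u_n)$ be bad.

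*Case 1: $\ell>\ell_1$.* Fix $\bar\tau\in(0,\tau_{\ell_1}]$, depending only on $N,\ell_0,\ell_1$, with $(1-\bar\tau)^q\ell_1\ge\ell_0$. For large $n$, apply Lemma 4 to $w_n$ with $L=\ell_1$, and set
$$\gamma_n(\tau)=u+(w_n)_\tau,\qquad0\le\tau\le\bar\tau .$$
For any choice of $\tau_n\in[0,\bar\tau]$, the sequence $(w_n)_{\tau_n}$ is bounded in $H$ and tends to $0$ in $L^2_{\rm loc}$. So it tends weakly to $0$. By (P2), uniformly in $\tau$,
$$\|\gamma_n(\tau)\|_2^2=\|u_n\|_2^2+o(1),\qquad E(\gamma_n(\tau))\le e-\beta_{\ell_1}\ell_1\tau^2+o(1).$$
Thus (16) holds. The sequence $P\gamma_n(\bar\tau)$ has defect at least $(1-\bar\tau)^q\ell\ge\ell_0$. It is bad, with level at most $e-\beta_{\ell_1}\ell_1\bar\tau^2$.

*Case 2: $\ell_0\le\ell\le\ell_1$.* By (15), $E(u)<m\le0$. In particular $u\ne0$. Put
$$\nu=\lim\frac{\|w_n\|_2^2}{\|u\|_2^2},\qquad k=\lim Q(w_n),\qquad\bar\theta=\frac1{\max\{1,\nu\}} .$$
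We exchange mass between $u$ and $w_n$ along the paths
$$\gamma_n(\theta)=\sqrt{1-\nu\theta}\;u+\sqrt{1+\theta}\;w_n,\qquad-1\le\theta\le\bar\theta .$$
Note that $\gamma_n(0)=u_n$. By (P2) and the uniform continuity of $E$ on bounded sets, we have, uniformly in $\theta$, $\|\gamma_n(\theta)\|_2^2=\|u_n\|_2^2+o(1)$ and
$$E(\gamma_n(\theta))\to f(\theta):=\frac{1-\nu\theta}2Q(u)-\frac{(1-\nu\theta)^q}{2^*}T(u)+\frac{1+\theta}2k-\frac{(1+\theta)^q}{2^*}\ell .$$
The function $f$ is concave, and $f(0)=e$.

Suppose $f'(0)\ge0$. Then $f\le e<c$ on $[-1,0]$, so the observation gives $\sqrt{1+\nu}\,u\in\mathcal A$. But
$$E(\sqrt{1+\nu}\,u)\le(1+\nu)E(u)<m,$$
which contradicts (13).

Hence $f'(0)<0$. On $[0,\bar\theta)$ we have
$$f''(\theta)\le-\frac{\ell}{N-2}(1+\theta)^{q-2}\le-\frac{\ell_0}{2(N-2)} .$$
So $f(\theta)\le e-\frac{\ell_0\theta^2}{4(N-2)}$ on $[0,\bar\theta]$, and (16) holds there. The sequence $P\gamma_n(\bar\theta)$ has defect $(1+\bar\theta)^q\ell\ge\ell_0$, so it is bad.

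If $\bar\theta=1$, the level has dropped by at least $\frac{\ell_0}{4(N-2)}$. If $\bar\theta<1$, then $\nu\bar\theta=1$, so the new bad sequence has weak limit $0$ and level at most $e$. Case 2 forces a nonzero weak limit. The new sequence therefore falls under Case 1, which gives a fixed drop. This completes Step 2.

**Step 3: every sequence in $\overline{\mathcal A}$ has defect $\ell<S^{N/2}$.** By approximation we may assume $u_n\in\mathcal A$. Suppose $\ell\ge S^{N/2}$.

If $\lim T(u_n)=S^{N/2}$, then $u=0$ and $\ell=S^{N/2}$. Now (15) gives $c\ge\frac1NS^{N/2}$, contrary to (12).

Otherwise there is $L>S^{N/2}$ with $T(u_n)\ge L$ for large $n$. Fix a small $\tau>0$ and apply Lemma 4 to $u_n$. The points $(u_n)_\tau$ lie in $\mathcal A$ and have level at most $c-\beta_L\tau^2L<c$. Their weak limit lies between $0$ and $\sqrt{1+\tau}\,u$. So their defect is at least
$$(1-\tau)^q(T(u)+\ell)-(1+\tau)^qT(u),$$
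which exceeds $\ell_0$ for small $\tau$. They form a bad sequence, contradicting Step 2.

**Step 4: there are $u_n\in\partial\mathcal A$ such that**
$$E'(u_n)(v-u_n)\ge-\tfrac1n\max\{1,\|v-u_n\|\}\qquad\text{for all }v\in\mathcal C. \tag{17}$$
Suppose not. By convexity of $\mathcal C$, there is $\varepsilon>0$ such that each $a\in\partial\mathcal A$ admits $v_a\in\mathcal C$ with
$$\|v_a-a\|\le1,\qquad E'(a)(v_a-a)<-2\varepsilon .$$
The set $\partial\mathcal A$ is bounded, and $E=c>m$ on it. So there is $r\in(0,1)$ such that
$$E(x)>m\quad\text{and}\quad E'(y)(v_a-x)\le-\varepsilon$$
whenever $a\in\partial\mathcal A$ and $x,y$ lie within distance $3r$ of $a$.

Take an admissible path $\gamma$ with $\max E\circ\gamma<c+\varepsilon r/4$. Cover the compact set
$$J=\{t\in[0,1]:\operatorname{dist}(\gamma(t),\partial\mathcal A)\le r\}$$
by finitely many sets $U_j=\{t:\|\gamma(t)-a_j\|<2r\}$ with $a_j\in\partial\mathcal A$. No $U_j$ contains $0$ or $1$. Choose continuous functions $\chi_j\ge0$ supported in $U_j$, with $\sum\chi_j\le1$ everywhere and $\sum\chi_j=1$ on $J$. Put
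$$\tilde\gamma=\gamma+\frac r4\sum_j\chi_j\,(v_{a_j}-\gamma).$$
This path is admissible, and $\|\tilde\gamma-\gamma\|\le r$. For $t\in J$, the mean value theorem gives
$$E(\tilde\gamma(t))\le E(\gamma(t))-\varepsilon r/4<c,$$
so $\tilde\gamma(t)\notin\partial\mathcal A$. For $t\notin J$, the distance bound gives $\tilde\gamma(t)\notin\partial\mathcal A$. Thus an admissible path misses $\partial\mathcal A$, which is impossible.

**Step 5: convergence.** Take $u_n$ as in (17), with $u_n\rightharpoonup u\in\mathcal C$, and let $w_n=u_n-u$. Use $v=u$ in (17). Since $\int u_n^{2^*-1}u\to T(u)$, (P2) and Sobolev's inequality give
$$o(1)\ge E'(u_n)w_n=Q_+(w_n)-T(w_n)+o(1)\ge\Big(1-\frac{\ell^{2/N}}S\Big)Q_+(w_n)+o(1).$$
By Step 3, $Q_+(w_n)\to0$. Hence $T(w_n)\to0$, $E(u)=c$ and $E'(u_n)w_n\to0$. Passing to the limit in (17) gives (14). ∎

## 6. Proof of Theorem 1

The assertions about $\rho_*$ in the first sentence are Lemma 7, and the bound on the multipliers is (10). Fix $\rho\in(0,\rho_*)$.

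### The local minimizer

Define
$$g(s)=\frac1Ns^{N/2}+\frac{\rho^2}2\Lambda(s),\qquad0\le s<S.$$
Let $u\in\mathcal M_\rho$ satisfy $s:=T(u)^{2/N}<S$. The definition of $\Lambda$ gives $Q(u)\ge\Lambda(s)\rho^2+s^{N/2}$. Therefore
$$E(u)\ge g\big(T(u)^{2/N}\big), \tag{18}$$
with equality if $u\in\mathcal G_s$.

For any $u\in\mathcal G_s$, put $v=u/\|u\|_2$. By (9) and (11),
$$g(s')\le g(s)+\tfrac12\|v\|_{2^*}^2\big(\|u\|_2^2-\rho^2\big)(s'-s)+o(|s'-s|). \tag{19}$$
Since $\rho<\rho_*$, there is $b\in(0,S)$ such that $\mathcal G_b$ contains an element of $L^2$-norm greater than $\rho$. By (19),
$$\min_{[0,b]}g<g(b). \tag{20}$$
Also, (9) at $s=0$ and $N/2>1$ show that $g(s')<g(0)$ for small $s'>0$. So the minimum in (20) is attained at some $s_0\in(0,b)$.

Take $u_0\in\mathcal G_{s_0}$. Since $s_0$ is an interior minimum, (19) forces $\|u_0\|_2=\rho$. By (18), $u_0$ minimizes $E$ on $\mathcal M_\rho\cap\{T\le b^{N/2}\}$, which is a neighbourhood of $u_0$ in $\mathcal M_\rho$. Moreover,
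$$m=g(s_0)<g(0)=\tfrac12\lambda_1\rho^2 .$$
This proves (a). Every path in $\Gamma$ must cross $\{T=b^{N/2}\}$, so
$$c\ge g(b)>m. \tag{21}$$

### The upper bound on $c$

Let $I(u)=E(u)-\frac12\Lambda(s_0)\|u\|_2^2$ and $h(t)=\frac{t^2}2-\frac{t^{2^*}}{2^*}$. Then $h(t)\le h(1)=\frac1N$ for $t\ge0$. Fix $t_1>0$ with $h(t_1)<0$.

By Lemma 7, there are $s\in(s_0,S)$ and $z\in\mathcal G_s$ with $t_1\|z\|_2<\rho$. The equations for $u_0$ and $z$, together with $\Lambda(s)\le\Lambda(s_0)$, give for $t\ge0$
$$I(tu_0)=h(t)T(u_0)\le I(u_0),\qquad I(tz)\le h(t)s^{N/2}.$$
Consider
$$\gamma(t)=\Big(\sqrt{1-t^2\|z\|_2^2/\rho^2}\;u_0\Big)\oplus(tz),\qquad0\le t\le t_1 .$$
By (P3), this is a path in $\mathcal M_\rho$ starting at $u_0$, and $I(\gamma(t))\le I(u_0)+h(t)s^{N/2}$. Since $I-E$ is constant on $\mathcal M_\rho$,
$$E(\gamma(t))\le m+h(t)s^{N/2}.$$
So, after reparametrization, $\gamma\in\Gamma$, and
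$$c\le m+\tfrac1Ns^{N/2}<m+\tfrac1NS^{N/2}. \tag{22}$$

### The second solution

Replacing $V$ by $V+\kappa$ with $0\le\kappa<|\lambda_1|$ preserves (5). It adds $\kappa\rho^2/2$ to each of $m$, $c$ and $\frac12\lambda_1\rho^2$. We may therefore assume that $c\ne0$, and we still have $m<0$.

Define $R:\mathcal C\to\mathcal M_\rho$ by
$$Ru=u\oplus\Big(\sqrt{\rho^2-\|u\|_2^2}\;\psi\Big).$$
This map is continuous and fixes $\mathcal C\cap\mathcal M_\rho$. Since $E(t\psi)\le0$ for all $t$, (P3) gives $E(Ru)\le E(u)$.

The map $R$ sends admissible paths into $\Gamma$, and $u\mapsto|u|$ sends paths of $\Gamma$ to admissible paths. Neither map increases $E$. So the level $c$ of Section 5 equals the level $c$ of Theorem 1. By (21) and (22), condition (12) holds. Let $u$ and $u_n$ be given by Proposition 8. Since $E(u)=c\ne0$, we have $u\ne0$.

Put $\lambda=E'(u)u/\|u\|_2^2$. Taking multiples of $u$ in (14) shows that $\lambda\le0$, and that $\lambda=0$ if $\|u\|_2<\rho$.

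For $0\le\varphi\in H$, insert $v=\|u\|_2(u+t\varphi)/\|u+t\varphi\|_2$ in (14), divide by $t$, and let $t\downarrow0$. This gives
$$\mathcal L(\varphi):=E'(u)\varphi-\lambda\int u\varphi\ge0 .$$
Also $\mathcal L(u)=0$. To see that $\mathcal L=0$, equip $H$ with the equivalent scalar product
$$\langle v,\varphi\rangle_*=\int\nabla v\cdot\nabla\varphi+(1+V^+-\lambda)v\varphi .$$
Let $\xi\in H$ represent the bounded functional $\varphi\mapsto\int(u+V^-u+u^{2^*-1})\varphi$ in this scalar product. Testing with $\xi^-$ shows that $\xi\ge0$. Since $\mathcal L=\langle u-\xi,\cdot\rangle_*$,
$$\|u-\xi\|_*^2=\mathcal L(u)-\mathcal L(\xi)\le0 .$$
Thus $\mathcal L=0$. By (P4), $u$ solves (1). By (10), $\lambda<\lambda_1<0$, and hence $\|u\|_2=\rho$. Set $u_1=u$. It differs from $u_0$ because $c>m$.

Since $\|u_n\|_2\le\rho=\|u\|_2$, we have $u_n\to u$ in $L^2$, and hence in $H$. So there are $a_n\in\mathcal A$ with $a_n\to u_1$. Then $Ra_n\to u_1$ in $\mathcal M_\rho$ and $E(Ra_n)<c$. Thus $u_1$ is not a local minimizer. This proves (b).

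### The explicit bound

For $0<s<b_1$, the inequalities of Hölder and Sobolev give $\Lambda(s)\ge-K$, while (9) gives $\Lambda(s)<\lambda_1$. So $K+\lambda_1>0$.

Let $\rho^2$ be less than the right side of (4). There is $b\in(0,b_1)$ such that
$$g(s)\ge\tfrac1Ns^{N/2}-\tfrac12K\rho^2>g(0)\qquad\text{for }b\le s<b_1 .$$
Then (20) holds, and this was the only use of the assumption $\rho<\rho_*$. The construction above yields $u_0\in\mathcal G\cap\mathcal M_\rho$. Hence $\rho\le\rho_*$ for all such $\rho$, which proves (4).

The same $s_0$ and $u_0$ serve when $b$ is replaced by any $s\in[b,b_1)$. So (21) gives $c\ge g(s)$ for these $s$. Letting $s\uparrow b_1$ proves (c). ∎

## 7. Proof of Theorem 2

Scaling a test function shows that $\lambda_1<0$, because $\alpha<2$. So (H) holds with $\Sigma=\lambda_1/2$, and the previous results apply once the shift by $\Sigma$ is undone. By Theorem 1, it suffices to show that every solution $u$ of (1) belongs to $\mathcal G$.

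Put $p=2^*-1$. By (10), $\lambda<\lambda_1$, so $\omega:=-\lambda>0$. We show that an action ground state with multiplier $\lambda$ exists, and that (1) has only one solution for this $\lambda$.

**Existence.** Let $U_\varepsilon$ be the Aubin–Talenti function concentrated at scale $\varepsilon$ at the origin and cut off in the unit ball. The estimates of [BN] give
$$\|\nabla U_\varepsilon\|_2^2-S\|U_\varepsilon\|_{2^*}^2+\omega\|U_\varepsilon\|_2^2=\begin{cases}O(\varepsilon),&N=3,\\O(\varepsilon^2|\log\varepsilon|),&N\ge4.\end{cases}$$
On the other hand, $\int|x|^{-\alpha}U_\varepsilon^2\ge\int|x|^{-1}U_\varepsilon^2$. The last integral is at least a positive multiple of $\varepsilon|\log\varepsilon|$ if $N=3$, and of $\varepsilon$ if $N\ge4$.

Hence $S_\lambda<S$, so $\Lambda(s)<\lambda$ for $s$ near $S$. By continuity, $\Lambda(s)=\lambda$ for some $s\in(0,S)$. Any element of $\mathcal G_s$ has multiplier $\lambda$.

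**Symmetry.** By the Brezis–Kato theorem [BK], elliptic estimates and the maximum principle, $u$ is continuous, everywhere positive, and smooth away from $0$. By the usual comparison argument, $u$ and $\nabla u$ decay exponentially.

We use moving planes in integral form, as in [T]. For $t>0$ let $\Pi_t=\{x_1>t\}$, and let $u^t$ and $V^t$ be the reflections of $u$ and $V$ in $\partial\Pi_t$. Then $V^t<V$ on $\Pi_t$. Test the difference of the two equations with $w=(u-u^t)^+\mathbf 1_{\Pi_t}$. This gives
$$\int|\nabla w|^2\le\int Ww^2,\qquad W:=pu^{p-1}+(V+\omega)^-\in L^{N/2}(\mathbb R^N).$$
Hence $u\le u^t$ on $\Pi_t$ whenever $\|W\|_{L^{N/2}(\Pi_t\cap\{u>u^t\})}<S$.

The set of $t>0$ for which $u\le u^t$ on $\Pi_t$ therefore contains all large $t$, and it is closed in $(0,\infty)$. For $t$ in this set, $V^t<V$ and the strong maximum principle give $u<u^t$ a.e. on $\Pi_t$. By dominated convergence, the norm criterion then holds for all nearby values of $t$. So the set is also open, and it equals $(0,\infty)$. Letting $t\downarrow0$, in every direction, shows that $u$ is radial.

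**Uniqueness.** We use the argument of Shioji and Watanabe [SW]; see [F] for inverse powers with a subcritical exponent. We have
$$r^{N-1}u'(r)=\int_0^r\tau^{N-1}\big((\omega+V)u-u^p\big)\,d\tau .$$
Thus $ru'(r)=O(r^{2-\alpha})$ as $r\to0$. Since $r^{1-\alpha}$ is integrable at $0$, Gronwall's lemma shows that $u(0)$ determines $u$.

The function $y(t)=e^{(N-2)t/2}u(e^t)$ solves
$$y''=a(t)y-y^p,\qquad a(t)=\tfrac{(N-2)^2}4+\omega e^{2t}-Ze^{(2-\alpha)t}.$$
Put $J_y=\frac12y'^2-\frac12ay^2+\frac1{p+1}y^{p+1}$. Then $J_y(\pm\infty)=0$ and $J_y'=-\frac12a'y^2$. The derivative $a'$ changes sign exactly once, from negative to positive. Therefore $J_y>0$ on $\mathbb R$.

Suppose that $y$ and $z$ come from two different solutions, labelled so that $w=z/y$ has $w(-\infty)>1$. Then
$$y^2w'(t)=\int_{-\infty}^ty^{p+1}(w-w^p), \tag{23}$$
so $w'<0$ near $-\infty$. Let $X=w^2J_y-J_z$. Then $X(-\infty)=0$ and $X'=2ww'J_y$.

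If $w'$ had a first zero $t_0$, we would have $X(t_0)<0$. But (23) forces $w(t_0)<1$, and $z'=wy'$ at $t_0$. This gives
$$X(t_0)=\frac{y^{p+1}(w^2-w^{p+1})}{p+1}\bigg|_{t_0}>0,$$
a contradiction. Hence $w'<0$ on $\mathbb R$, and $X$ is strictly decreasing. Also $w$ is bounded, so $X(+\infty)=0=X(-\infty)$. This is again a contradiction.

So the solution is unique, and it coincides with the action ground state found above. Hence $\|u\|_2\le\rho_*$. ∎
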